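# The quantum capacity of a cavity electro-optic transducer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teleportation, squeezing and feedforward each let a weak microwave-optical transducer carry quantum information, but the best rate a given device can support has been unknown. We optimize over all protocols that use local operations and two-way classical communication. At zero temperature, a transducer pumped as a beamsplitter has capacity exactly $2\log_2[(1+\sqrt{1+C_0})/2]$ qubits per mode, where $C_0$ is the intrinsic cooperativity. The external couplings and detunings do not enter. Teleportation attains this rate when both ports are seeded with locally squeezed states. The rate is at least twice that of intraband-entanglement-assisted conversion, and for $C_0\ge4$ no protocol based on the two-mode-squeezing pump can match it. At finite temperature we show that the capacity is always positive. We determine it within 4% at low cooperativity, and exactly through second order in $C_0$. The zero-temperature formula extends to passive linear transducers with any number of ports.

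---

Linking superconducting processors by optical fiber requires a quantum interface between microwave and optical fields. Direct conversion has no quantum capacity unless its efficiency exceeds one half, which demands a large cooperativity. Wu, Cui, Fan and Zhuang [1] proposed to use the transducer as an entanglement source and to teleport the signal, obtaining positive rates below that threshold. Other proposals add adaptive control [2], single-mode squeezing [3], intraband entanglement [4], Gottesman-Kitaev-Preskill (GKP) states [5] or an unbalanced Bell measurement [6].

Each of these works evaluates a particular protocol, as does the broadband capacity analysis of Ref. [7]. The device itself is a channel with two inputs and two outputs. For such channels, entanglement thresholds [8] and general converse bounds [9] are available. Exact two-way capacities are known for point-to-point pure loss [10], recently also under an energy constraint [11,12]. The point-to-point problem with thermal noise remains open for local operations and classical communication (LOCC) [13]. To our knowledge, the capacity of a lossy transducer over all protocols has not been determined at any temperature.

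In this paper we determine it at zero temperature for the beamsplitter pump, and we give nearly matching bounds at finite temperature for both pumps. The protocol generalizes Ref. [1] by replacing the vacuum at each input port with half of a locally entangled pair. The converse covers every adaptive strategy, including non-Gaussian ones.

## I. Cavity electro-optics

We use the standard model [1,14]. An optical mode $a$ and a microwave mode $m$ interact with pump-enhanced coupling $G>0$. Their loss rates $\gamma_j=\gamma_{jc}+\gamma_{ji}$, $j=\mathrm{o},\mathrm{m}$, have coupling and intrinsic parts. The extraction efficiencies are $\zeta_j=\gamma_{jc}/\gamma_j\in(0,1)$. With the beamsplitter (bs) pump, a frequency mode with detunings $\Delta_j$ obeys

$$
\begin{aligned}
(\gamma_{\rm o}/2-i\Delta_{\rm o})\,a+Gm&=\sqrt{\gamma_{\rm oc}}\,a_{\rm in}+\sqrt{\gamma_{\rm oi}}\,e_{\rm o},\\
(\gamma_{\rm m}/2-i\Delta_{\rm m})\,m-Ga&=\sqrt{\gamma_{\rm mc}}\,m_{\rm in}+\sqrt{\gamma_{\rm mi}}\,e_{\rm m}.
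\end{aligned}\tag{1}
$$

The outputs are $a_{\rm out}=a_{\rm in}-\sqrt{\gamma_{\rm oc}}\,a$ and $m_{\rm out}=m_{\rm in}-\sqrt{\gamma_{\rm mc}}\,m$. With the two-mode-squeezing (sq) pump, the coupling terms become $+Gm^\dagger$ and $+Ga^\dagger$, and we assume stable operation. The bath mode $e_{\rm o}$ is in vacuum, and $e_{\rm m}$ is thermal with occupation $n$.

Besides the cooperativity $C=4G^2/\gamma_{\rm o}\gamma_{\rm m}$, we need the intrinsic cooperativity

$$
C_0=\frac{4G^2}{\gamma_{\rm oi}\gamma_{\rm mi}}=\frac{C}{(1-\zeta_{\rm o})(1-\zeta_{\rm m})}.\tag{2}
$$

We abbreviate

$$
x=\frac{\sqrt{C_0}}2,\qquad \ell(y)=\frac{1+\sqrt{1+4y}}2,\qquad \lambda=\ell(x^2),\qquad \eta=1-\frac1\lambda,\tag{3}
$$

so that $\lambda(\lambda-1)=x^2$. Logarithms written $\log$ are base two, and $g(N)=(N+1)\log(N+1)-N\log N$.

One *use* of the device is one frequency mode at each port. An optical station and a microwave station start in a separable state. Between uses they may perform any LOCC, with unrestricted memory and energy. The baths are inaccessible. The capacities $Q_{\rm bs}$ and $Q_{\rm sq}$ are the highest rates of entanglement generation with vanishing error. By teleportation, they are also the highest rates of qubit transduction in either direction.

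## II. Direct and assisted conversion

On resonance and at $n=0$, direct conversion is a pure-loss channel of efficiency $\eta_{\rm DC}=4C\zeta_{\rm o}\zeta_{\rm m}/(1+C)^2$. With infinite intraband squeezing, the scheme of Ref. [4] raises the microwave-to-optical efficiency to

$$
\eta_{\rm EA}=\frac{\zeta_{\rm m}C}{C+1-\zeta_{\rm o}}.\tag{4}
$$

The opposite direction follows by exchanging the labels. Setting $t=2(1-\zeta_{\rm m})$ gives $1-\eta_{\rm EA}=(1+x^2t^2)/(1+2x^2t)$, so $\eta_{\rm EA}\le\eta$ by Eq. (C4) below. A pure-loss channel of efficiency $\eta'$ has two-way capacity $-\log(1-\eta')$ [10]. These schemes therefore deliver at most $\log\lambda$ qubits per use, even with free classical communication.

The number $\eta$ is familiar from impedance matching [15]. It equals $\eta_{\rm DC}$ for a resonant device built with $\gamma_{jc}=\gamma_{ji}\sqrt{1+C_0}$ at both ports. We will show that every device can reproduce this matched converter in both directions at once, and that at $n=0$ no protocol with the bs pump does better.

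## III. Transduction with seeded teleportation

Each station prepares a two-mode squeezed vacuum with squeezing parameter $r$. It sends one half into its port, keeps the other half, and collects the outgoing field. The stations then hold a four-mode state, which is the Choi state of the device in the limit $r\to\infty$ [16].

Appendix B constructs linear combinations $A,\alpha$ of the two optical modes, and $B,\beta$ of the two microwave modes, with

$$
[A,A^\dagger]=[A,\alpha^\dagger]=1,\qquad [\alpha,\alpha^\dagger]=[A,\alpha]=0,\tag{5}
$$

and likewise for $B,\beta$. They satisfy

$$
\begin{aligned}
\text{bs:}&\quad A+x\beta\simeq e_{\rm o},&\quad B-x\alpha&\simeq e_{\rm m},\\
\text{sq:}&\quad A+x\beta^\dagger\simeq e_{\rm o},&\quad B+x\alpha^\dagger&\simeq e_{\rm m}.
\end{aligned}\tag{6}
$$

Here $\simeq$ means equality up to independent classical Gaussian noise of variance $O(e^{-2r})$. The external couplings and detunings have been absorbed into the choice of local modes.

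For the bs pump, put $\tan\theta=\sqrt\eta$ and rotate the baths to

$$
f_1=e_{\rm o}\cos\theta-e_{\rm m}\sin\theta,\qquad f_2=e_{\rm o}\sin\theta+e_{\rm m}\cos\theta .
$$

Equation (6) then takes the form

$$
\sqrt\lambda\,a_1-\sqrt{\lambda-1}\,b_1^\dagger\simeq f_1,\qquad
\sqrt\lambda\,b_2-\sqrt{\lambda-1}\,a_2^\dagger\simeq f_2,\tag{7}
$$

where $a_1,a_2$ are independent optical modes and $b_1,b_2$ are independent microwave modes. The occupations of $f_1$ and $f_2$ are

$$
N_1=\frac{n(\lambda-1)}{2\lambda-1},\qquad N_2=\frac{n\lambda}{2\lambda-1}.\tag{8}
$$

One use thus supplies two entangled pairs for continuous-variable teleportation [17]. To send a microwave mode $c$ through the first pair, measure $c-b_1^\dagger$ and displace $a_1$ with gain $\sqrt\eta$. To send it through the second, measure $c-b_2^\dagger$ and displace $a_2$ with gain $1/\sqrt\eta$. The outputs are, respectively,

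$$
c_{\rm out}\simeq\sqrt\eta\,c+\sqrt{1-\eta}\,f_1,\qquad
c_{\rm out}\simeq\frac{c}{\sqrt\eta}-\sqrt{\frac1\eta-1}\;f_2^\dagger .\tag{9}
$$

The first channel is an attenuator and the second is an amplifier. From optical to microwave, the two pairs exchange roles.

## IV. Quantum capacity

We begin at zero temperature.

**Theorem 1.** *Let $n=0$. For all extraction efficiencies and detunings,*

$$
\boxed{\,Q_{\rm bs}=2\log\frac{1+\sqrt{1+C_0}}{2}\,}.\tag{10}
$$

*If $C_0\ge4$, then $Q_{\rm sq}<Q_{\rm bs}$.*

Equation (10) equals $2\log\lambda$, twice the ceiling found in Sec. II. For $C_0\ge4$ it is also the capacity optimized over the two pumps. In that range it strictly exceeds the rate of the scheme of Ref. [1], whatever inputs or processing are added to that scheme.

For finite temperature, define on $0\le s\le1$

$$
y_{\rm bs}(s)=\frac{x^2s}{n+s},\qquad y_{\rm sq}(s)=\frac{x^2(1-s)}{n+s}.
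$$

For either pump, set

$$
L=\sup_{0<t<2}\int_0^1\log\frac{1+2t\,y(s)}{1+t^2y(s)}\,ds,\qquad
U=\int_0^1\log\ell\big(y(s)\big)\,ds .\tag{11}
$$

**Theorem 2.** *Let $n>0$. The following hold for all extraction efficiencies and detunings.*

*(a) For either pump and every $C_0>0$, $Q\ge L>0$.*

*(b) Suppose $C_0\le3n$, and for the sq pump also $C_0<1$. Then*

$$
\left(1-\min\Big\{\frac1{25},\Big(\frac{C_0}{8n}\Big)^2\Big\}\right)U\le Q\le U .\tag{12}
$$

*(c) For every $C_0>0$,*

$$
\max\Big\{2\log\lambda-g(N_1)-g(N_2),\ \log\frac{C_0}4-g(n)\Big\}\le Q_{\rm bs}\le 2\log\lambda-g(n)+n\log\frac1\eta .\tag{13}
$$

The lower bounds are proved in Appendix C and the upper bounds in Appendix D. All the upper bounds are strong converses: at any higher rate the fidelity tends to zero.

At fixed $n>0$, Eq. (12) gives $Q=U+O(C_0^3)$. The leading terms are

$$
\begin{aligned}
Q_{\rm bs}&=\frac{C_0}{4\ln2}\Big[1-n\ln\big(1+\tfrac1n\big)\Big]+O(C_0^2),\\
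Q_{\rm sq}&=\frac{C_0}{4\ln2}\Big[(n+1)\ln\big(1+\tfrac1n\big)-1\Big]+O(C_0^2).
\end{aligned}\tag{14}
$$

Since $(2n+1)\ln(1+1/n)>2$, the squeezing pump chosen in Ref. [1] is the better one in this limit, in contrast to Theorem 1. The gap in Eq. (13) closes as $n\to0$ and also as $C_0\to\infty$.

Table I compares rates at the operating point of Ref. [1]. The capacity there is at least 2.00 qubits per use, while no processing of the entangled state of Ref. [1] can give more than 1.04. The advantage survives without backward communication. The second lower bound in Eq. (13), equal to 1.54 here, needs only messages from the microwave station to the optical one.

**Table I.** Qubits per use with two-way classical communication, on resonance, for $C=0.1$, $\zeta_{\rm o}=0.9$ and $\zeta_{\rm m}=0.95$, so that $C_0=20$. The entries are evaluations of closed formulas (Appendix E).

| Scheme | $n=0$ | $n=0.2$ |
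|---|---|---|
| Direct conversion in one direction | $0.48$ | $\le0.48$ |
| Any processing of the state of Ref. [1] | $\le1.10$ | $\le1.04$ |
| Ref. [4], infinite squeezing, better direction | $1.32$ | $\le1.33$ |
| Seeded teleportation, 15 dB seeds | $\ge1.93$ | $\ge1.36$ |
| Capacity $Q_{\rm bs}$ | $2.96$ | $2.00$ to $2.31$ |

## V. Quantum state transfer

Seeding also improves the transfer of a single mode without coding. With the sq pump, Eq. (5) shows that

$$
a_3=\frac{A+x\alpha}{\sqrt{1+2x}},\qquad b_3=-\frac{B+x\beta}{\sqrt{1+2x}}
$$

are normalized modes. By Eq. (6), $a_3-b_3^\dagger\simeq(e_{\rm o}+e_{\rm m}^\dagger)/\sqrt{1+2x}$. Unit-gain teleportation through this pair is therefore an additive-noise channel whose variance tends to

$$
\sigma^2=\frac{1+n}{1+\sqrt{C_0}}\tag{15}
$$

as $r\to\infty$. For the device in Table I at $n=0.2$, this is $0.22$, against $0.35$ without seeding [1]. The unit-gain coherent-state fidelity $1/(1+\sigma^2)$ rises from $0.74$ to $0.82$. The GKP success probability of Ref. [1] decreases with $\sigma^2$, so it improves as well.

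## VI. Discussion

At zero temperature, intrinsic loss alone limits a beamsplitter transducer. Local squeezing removes the effects of mismatch and detuning, although the squeezing required grows with both.

The same argument applies to other passive platforms, including those with intermediate modes. Consider a network $\mathbf z_{\rm out}=S\mathbf z_{\rm in}+D\mathbf e$, with $\|S\|<1$, $D=(I-SS^\dagger)^{1/2}$ and vacuum baths $\mathbf e$. Let $\Pi$ project onto the ports of one station.

**Theorem 3.** *The capacity of this network is $\sum_j\log\max\{1,k_j,1-k_j\}$, where the $k_j$ are the eigenvalues of $K=D^{-1}(\Pi-S\Pi S^\dagger)D^{-1}$.*

The proof is in Appendix F. For a one-way link of transmissivity $\eta'$, it reduces to the capacity $-\log(1-\eta')$ of Ref. [10].

Several questions remain open. At finite temperature our bounds do not coincide, and we do not have an exact formula for $Q_{\rm sq}$ at $n=0$. We impose no energy constraint, so the capacities are approached with increasing seed squeezing and ideal local operations. Finally, the converse concerns the device of Eq. (1) with a fixed pump. It makes no claim about proposals that change the cavity Hamiltonian or its baths [18].

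## Appendix A: Preliminary

We use covariance matrices with vacuum value $I/2$ and symplectic form $\Omega$. For a Gaussian channel, the coherent information $S(\text{out})-S(\text{reference},\text{out})$ of any finite-energy Gaussian input is an achievable rate [19]. It is continuous in the covariance matrices, so we may let $r\to\infty$ first and then increase the input energy. For an amplifier of gain $1/\eta$ and bath occupation $N$, this gives the rate $\log\lambda-g(N)$ [19].

**Lemma 1.** *Let $V_N=NFF^T+V_0+o(1)$ be covariance matrices, where $F$ has $2j$ columns and $J=\det(F^T\Omega F)^{1/2}\neq0$. As $N\to\infty$, the Gaussian entropy is*

$$
S=j\log(eN)+\log J+S_0+o(1).\tag{A1}
$$

*Here $S_0$ is the limiting entropy of the modes that are invariant under displacements in the range of $F$.*

*Proof.* Choose symplectic coordinates in which the range of $F$ is the first $j$ modes. Let $V_{00}$ be the block of $V_0$ on the remaining modes. Then $V_N^{-1}\to0\oplus V_{00}^{-1}$ and $\det V_N=N^{2j}J^2\det V_{00}\,(1+o(1))$. Hence $j$ symplectic eigenvalues diverge, with product $N^jJ(1+o(1))$, and the others converge to those of $V_{00}$. A diverging eigenvalue $\nu$ contributes $\log(e\nu)+o(1)$ to the entropy. ∎

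We apply the lemma to a thermal input $c$ of occupation $N$, purified by a reference $R$. Then $c^\dagger-R$ has vanishing variance, and $F$ describes the displacement $c^\dagger\to c^\dagger+z$, $R\to R+z$. If this shifts the $i$th mode by $u_iz$ or $u_iz^*$, then $J=|\sum_i\pm|u_i|^2|$, with the minus sign for $z^*$.

Let $b$ be a zero-mean Gaussian variable with $\langle bb\rangle=0$ and $[b,b^\dagger]\ne0$. Let $S(b)$ be the entropy of the mode it defines. Direct integration gives

$$
\Phi(b):=\log\big|[b,b^\dagger]\big|+S(b)=\log e+\int_0^1\log\big[(1-s)\langle b^\dagger b\rangle+s\langle bb^\dagger\rangle\big]ds .\tag{A2}
$$

## Appendix B: Analysis of the seeded transducer

Set $h_j=\sqrt{\gamma_{ji}/\gamma_{jc}}$ and $w_j=(\gamma_j/2-i\Delta_j)/\gamma_{ji}$, so that $2\operatorname{Re}w_j=1+h_j^{-2}$. Define

$$
\alpha_0=h_{\rm o}(a_{\rm in}-a_{\rm out})=\sqrt{\gamma_{\rm oi}}\,a,\qquad A_0=w_{\rm o}\alpha_0-a_{\rm in}/h_{\rm o},\tag{B1}
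$$

and define $\beta_0,B_0$ in the same way on the microwave side. Dividing the two lines of Eq. (1) by $\sqrt{\gamma_{\rm oi}}$ and $\sqrt{\gamma_{\rm mi}}$ gives Eq. (6) exactly, for these operators.

Let $a_R$ be the retained half of the optical seed. The variable $\delta_{\rm o}=a_R^\dagger-a_{\rm in}$ commutes with its adjoint, is independent of the baths, and has variance $e^{-2r}$. Define $A,\alpha$ by replacing $a_{\rm in}$ with $a_R^\dagger$ in Eq. (B1), and similarly define $B,\beta$ and $\delta_{\rm m}$. Since $a_R$ and $a_{\rm out}$ are independent modes,

$$
[\alpha,\alpha^\dagger]=0,\qquad [A,\alpha^\dagger]=1,\qquad [A,A^\dagger]=2\operatorname{Re}w_{\rm o}-h_{\rm o}^{-2}=1 .
$$

This proves Eq. (5). Equivalently, $A$ and $A^\dagger-\alpha^\dagger$ are independent modes.

With $p_j=w_jh_j-1/h_j$, the bs pump gives

$$
\begin{aligned}
A+x\beta&=e_{\rm o}+p_{\rm o}\delta_{\rm o}+xh_{\rm m}\delta_{\rm m},\\
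B-x\alpha&=e_{\rm m}+p_{\rm m}\delta_{\rm m}-xh_{\rm o}\delta_{\rm o}.
\end{aligned}\tag{B2}
$$

For the sq pump, the last terms are $+xh_{\rm m}\delta_{\rm m}^\dagger$ and $+xh_{\rm o}\delta_{\rm o}^\dagger$. This proves Eq. (6).

Let $\mathbf e=(e_{\rm o},e_{\rm m})$ for bs and $\mathbf e=(e_{\rm o},e_{\rm m}^\dagger)$ for sq. By Eq. (6), $\mathbf e$ splits into an optical part and a microwave part. Their commutator matrices, with entries $[X_i,X_j^\dagger]$, are

$$
\begin{aligned}
\text{bs:}&\quad K_{\rm o}=\begin{pmatrix}1&-x\\-x&0\end{pmatrix},&\quad K_{\rm m}&=I-K_{\rm o},\\
\text{sq:}&\quad K_{\rm o}=\begin{pmatrix}1&x\\x&0\end{pmatrix},&\quad K_{\rm m}&=Z-K_{\rm o},
\end{aligned}\tag{B3}
$$

where $Z=\mathrm{diag}(1,-1)$. For bs, the rotation to $(f_1,f_2)$ gives $K_{\rm o}=\mathrm{diag}(\lambda,1-\lambda)$ and $K_{\rm m}=\mathrm{diag}(1-\lambda,\lambda)$. A part with positive commutator is a multiple of an annihilation operator, and one with negative commutator is a multiple of a creation operator. The vanishing off-diagonal entries make the modes independent. This proves Eq. (7).

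## Appendix C: Lower bounds on quantum capacity

### 1. Using both pairs

Run pair 2 as an amplifier from microwave to optical, and pair 1 as an amplifier from optical to microwave. Separate codes distribute entanglement at rates $\log\lambda-g(N_2)$ and $\log\lambda-g(N_1)$. Each code sees a memoryless channel, and the union bound controls the joint error despite the correlation between $f_1$ and $f_2$. This proves the first lower bound in Eq. (13) and, at $n=0$, achievability in Eq. (10).

Alternatively, use the two channels of Eq. (9) jointly with thermal inputs. In Lemma 1, the output has $J=\eta\cdot\eta^{-1}=1$ and no invariant modes. The output together with the references has $J=(1-\eta)(\eta^{-1}-1)=x^{-2}$. Its invariant modes are $f_1,f_2$, whose joint entropy is $g(n)$. The coherent information thus tends to $\log x^2-g(n)$, which is the second lower bound.

### 2. The rate $L$

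Fix $0<t<2$ and put $h=[t(2-t)]^{-1/2}$. The optical station takes a signal mode $c$ and a vacuum mode $v$, and forms

$$
A'=h\,[c^\dagger-(1-t)v],\qquad \alpha'=ht\,(c^\dagger+v).
$$

These have the commutators of Eq. (5) with the opposite sign. Hence $A-A'$ and $\alpha-\alpha'$ can be measured jointly. The microwave station displaces $\beta$ and $B$ by the results, so as to cancel $A$ and $\alpha$ in Eq. (6). In the limit $r\to\infty$, its modes become

$$
\begin{aligned}
\text{bs:}&\quad x\beta=e_{\rm o}-A',&\quad B&=e_{\rm m}+x\alpha',\\
\text{sq:}&\quad x\beta^\dagger=e_{\rm o}-A',&\quad B&=e_{\rm m}-x\alpha'^\dagger .
\end{aligned}\tag{C1}
$$

Let $c$ be thermal and apply Lemma 1 with $j=1$. The invariant output variable is $b=B+x^2t\beta$ for bs and $b=B-x^2t\beta$ for sq. Including the reference adds the invariant $u=(e_{\rm o}-A')/h+R$, which tends to the vacuum mode $e_{\rm o}/h+(1-t)v$. The orthogonal vacuum mode is $v'=v/h-(1-t)e_{\rm o}$.

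Substituting gives the following expressions, where $b'$ is $b$ with its $u$ component removed:

$$
\begin{aligned}
\text{bs:}&\quad b=e_{\rm m}+x(u/h+tv'),&\quad b'&=e_{\rm m}+xt\,v',\\
\text{sq:}&\quad b=e_{\rm m}-x(u/h+tv')^\dagger,&\quad b'&=e_{\rm m}-xt\,v'^\dagger .
\end{aligned}\tag{C2}
$$

Because $h^{-2}+t^2=2t$, we have $[b,b^\dagger]=1\pm2x^2t$ and $[b',b'^\dagger]=1\pm x^2t^2$, with the upper sign for bs. We exclude the at most two values of $t$ where one of these vanishes. By continuity, this does not change the supremum in Eq. (11).

The displacement $c^\dagger\to c^\dagger+z$ shifts $(\beta,B)$ by $(-h/x,\,xht)z$ for bs and by $(-h/x,\,-xht)z^*$ for sq. The two output modes are $B$ and $B^\dagger-\beta^\dagger$. Therefore $J=(h/x)^2|[b,b^\dagger]|$ for the output, and $J=(h/x)^2|[b',b'^\dagger]|$ when $R$ is included. By Eqs. (A1) and (A2), the coherent information tends to

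$$
\Phi(b)-\Phi(b')=\int_0^1\log\frac{(n+s)\,[1+2t\,y(s)]}{(n+s)\,[1+t^2y(s)]}\,ds .\tag{C3}
$$

This is positive because $2t>t^2$, which proves Theorem 2(a).

### 3. Comparison of $L$ and $U$

Write $\ell=\ell(y)$, so that $y=\ell(\ell-1)$. Then

$$
\ell\,(1+t^2y)=1+2ty+(\ell-1)(1-\ell t)^2 .\tag{C4}
$$

For $t\ge1/2$ we have $1+2ty\ge\ell$. Hence

$$
\ln\ell-\ln\frac{1+2ty}{1+t^2y}\le\Big(1-\frac1\ell\Big)(1-\ell t)^2\le(1-\ell t)^2\ln\ell .
$$

Let $1+\epsilon=\max_s\ell(y(s))$. For $C_0\le3n$ we have $y\le C_0/4n\le3/4$, so $\epsilon\le\min\{1/2,\,C_0/4n\}$. The choice $t=2/(2+\epsilon)$ gives $|1-\ell t|\le\epsilon/(2+\epsilon)$ for all $s$. Integrating proves the left inequality in Eq. (12).

## Appendix D: Upper bounds on quantum capacity

In this appendix, rates are in nats. We treat the bath state as a program for the channel, as in Ref. [20], and use the positive-partial-transpose (PPT) method of Rains [21].

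### 1. Baths that supply no distillable entanglement

Replace the physical bath state $\omega$ by a zero-mean Gaussian state $\sigma$ with $\langle\mathbf e_i\mathbf e_j\rangle=0$. Let $W_{ij}=\langle\{\mathbf e_i,\mathbf e_j^\dagger\}\rangle_\sigma$. Call $\sigma$ *free* if

$$
W\ge\pm(K_{\rm o}-K_{\rm m}).\tag{D1}
$$

With a free bath, the device maps PPT states to PPT states, including the stations' memories. To see this, write its action on quadratures as $\mathbf r_{\rm out}=X\mathbf r_{\rm in}+Y\mathbf r_e$. The matrix $Y$ is invertible, since Appendix B solves for the baths in terms of the ports. Let $\tilde\Omega$ be $\Omega$ with the microwave sign reversed. Conjugating the device by the microwave transpose gives a Gaussian map. That map is completely positive if [16,19]

$$
V_\sigma+\tfrac i2\,Y^{-1}\big(\tilde\Omega-X\tilde\Omega X^T\big)Y^{-T}\ge0 .
$$

The matrix multiplying $i/2$ is the commutator form of $Y^{-1}(\mathbf r_{\rm out}-X\mathbf r_{\rm in})$ after two sign reversals. One acts on the inputs, and is the substitution $a_{\rm in}\to a_R^\dagger$, $m_{\rm in}\to m_R^\dagger$. The other acts on all microwave commutators. In complex notation the result is $K_{\rm o}-K_{\rm m}$, so the condition is Eq. (D1).

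Now fix any protocol with $M$ uses whose target is a maximally entangled state of Schmidt rank $d$. The whole protocol is a channel acting on the $M$ bath pairs. Its fidelity is therefore $\mathcal F=\operatorname{Tr}(T\omega^{\otimes M})$ for some operator $0\le T\le I$. With a free bath the final state is PPT, and a PPT state has fidelity at most $1/d$ with the target [21]. Thus

$$
\operatorname{Tr}(T\sigma^{\otimes M})\le1/d\qquad\text{for every free }\sigma .\tag{D2}
$$

### 2. A tilting lemma

References [11,12] sharpen relative-entropy bounds by exploiting photon-number sectors over many uses. The next lemma has a similar purpose, but acts on the bath and uses only a Fourier integral.

**Lemma 2.** *Let $\psi$ purify $\omega$. Let $H$ be self-adjoint on the purified space, with $\psi$ in the domains of $H$ and $e^H$. Suppose that for every real $\tau$, the bath marginal of $e^{(1+i\tau)H}\psi$ is bounded above by a free state. Then $Q\le-2\langle H\rangle_\psi$, and this is a strong converse.*

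*Proof.* Put $\Psi=\psi^{\otimes M}$, $H_M=\sum_{k=1}^MH_k$ and $u_0=M(\langle H\rangle-\delta)$, with $\delta>0$. The function

$$
\chi(u)=e^{u-u_0-|u-u_0|}=\int_{-\infty}^{\infty}\frac{e^{(1+i\tau)(u-u_0)}}{\pi(1+\tau^2)}\,d\tau
$$

lies in $[0,1]$ and equals 1 for $u\ge u_0$. Chebyshev's inequality gives

$$
\|\Psi-\chi(H_M)\Psi\|^2\le\frac{\operatorname{Var}(H)}{M\delta^2}.
$$

By hypothesis and Eq. (D2), $\|T^{1/2}e^{(1+i\tau)H_M}\Psi\|\le d^{-1/2}$ for every $\tau$. The integral representation and the triangle inequality then give

$$
\sqrt{\mathcal F}=\|T^{1/2}\Psi\|\le\frac{e^{-u_0}}{\sqrt d}+\sqrt{\frac{\operatorname{Var}(H)}{M\delta^2}} .
$$

This tends to zero whenever $\ln d\ge M(-2\langle H\rangle+3\delta)$. ∎

For a faithful free state $\sigma$, take $H=\tfrac12(\ln\sigma-\ln\omega_R)$, where $\omega_R$ is the purifier's state on its support. The tilted marginal is $\sigma^{(1+i\tau)/2}\Pi_\omega\sigma^{(1-i\tau)/2}\le\sigma$, with $\Pi_\omega$ the support projector of $\omega$. This yields the usual relative-entropy bound

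$$
Q\le D(\omega\|\sigma).\tag{D3}
$$

### 3. Theorems 1 and 2(c)

For bs, $K_{\rm o}-K_{\rm m}=(2\lambda-1)Z$ in the basis $(f_1,f_2)$. Two thermal modes of occupation $\lambda-1$ have $W=(2\lambda-1)I$, so they form a free state. Equation (D3) gives the upper bound in Eq. (13). At $n=0$ it completes the proof of Eq. (10).

For sq, $K_{\rm o}-K_{\rm m}=\begin{pmatrix}1&2x\\2x&1\end{pmatrix}$. Let $C_0\ge4$ and choose $W=\begin{pmatrix}2x&1\\1&2x\end{pmatrix}$, which satisfies Eq. (D1). It describes a two-mode squeezed thermal state. Each thermal mode has occupation $(\nu-1)/2$ with $\nu=\sqrt{C_0-1}$, and the squeezing $\rho$ obeys $\cosh2\rho=\sqrt{1+\nu^{-2}}$. At $n=0$, Eq. (D3) gives

$$
\frac{Q_{\rm sq}}2\le\ln\frac{\nu+1}2+\frac{\sqrt{1+\nu^{-2}}-1}2\ln\frac{\nu+1}{\nu-1}\le\ln\frac{\nu+1}2+\frac1{2\nu(\nu^2-1)} .
$$

With $\bar\nu=\sqrt{\nu^2+2}$, we also have

$$
\frac{Q_{\rm bs}}2-\ln\frac{\nu+1}2=\ln\frac{\bar\nu+1}{\nu+1}\ge\frac2{(\bar\nu+\nu)(\bar\nu+1)} .
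$$

It remains to check that $4\nu(\nu^2-1)>(\bar\nu+\nu)(\bar\nu+1)$. This holds at $\nu=\sqrt3$, where it reads $13.85\ldots>12.84\ldots$. After division by $\nu^2$, the left side increases with $\nu$ and the right side decreases. Theorem 1 follows.

### 4. Theorem 2(b), beamsplitter pump

For a probability vector $q=(q_0,q_1,q_2)$, define the normalized state

$$
\psi_q=\sqrt{q_0}\,\exp\big[(-\sqrt{q_1}f_1^\dagger+\sqrt{q_2}f_2^\dagger)R^\dagger\big]|0\rangle .
$$

The physical bath is purified by $\psi_P$ with $P=(1,N_1,N_2)/(1+n)$. Choose

$$
2H=\ln\frac{q_0}{P_0}+f_1^\dagger f_1\ln\frac{q_1}{P_1}+f_2^\dagger f_2\ln\frac{q_2}{P_2} .\tag{D4}
$$

Then $e^H\psi_P=\psi_q$. The unitary $e^{i\tau H}$ rotates the phases of $f_1$ and $f_2$, which preserves Eq. (D1). Lemma 2 therefore applies whenever the bath marginal of $\psi_q$ is free.

That marginal has a rank-one occupation matrix with diagonal entries $\bar N_j=q_j/q_0$. Evaluating the two determinants, Eq. (D1) becomes

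$$
\lambda\bar N_1-(\lambda-1)\bar N_2\ge x^2,\qquad \lambda\bar N_2-(\lambda-1)\bar N_1\ge x^2 .\tag{D5}
$$

Here $\epsilon$ from Appendix C satisfies $\epsilon(1+\epsilon)=x^2/(1+n)$. Take

$$
\bar N_1=\frac{(\lambda-1)^2(\lambda+\epsilon)}{(2\lambda-1)\epsilon},\qquad
\bar N_2=\frac{\lambda^2(\lambda-1-\epsilon)}{(2\lambda-1)\epsilon}.
$$

The first condition in Eq. (D5) holds with equality. The second then holds if $\bar N_2\ge\bar N_1$, that is, if $\epsilon\le\epsilon_*:=x^2/(1+2x^2)$. For $C_0\le3n$ this is true, because

$$
\epsilon(1+\epsilon)\le\frac{3x^2}{3+4x^2}\le\frac{x^2(1+3x^2)}{(1+2x^2)^2}=\epsilon_*(1+\epsilon_*).
$$

We have $1/q_0=1+\bar N_1+\bar N_2=(1+n)(1+\epsilon)$ and $(\lambda+\epsilon)(\lambda-1-\epsilon)=n\epsilon(1+\epsilon)$. Lemma 2 therefore gives

$$
Q_{\rm bs}\le\ln(1+\epsilon)+N_1\ln\Big(1-\frac\epsilon{\lambda-1}\Big)+N_2\ln\Big(1+\frac\epsilon\lambda\Big).\tag{D6}
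$$

To identify this with $U$, integrate Eq. (11) by parts to get $U=\ln(1+\epsilon)-\int_1^{1+\epsilon}(s/\ell)\,d\ell$. Solving $y_{\rm bs}(s)=\ell(\ell-1)$ for $s$ gives

$$
\frac s\ell=\frac{N_1}{\lambda-\ell}-\frac{N_2}{\lambda+\ell-1},
$$

and the integral reproduces Eq. (D6).

### 5. Theorem 2(b), squeezing pump

For $C_0<1$, put $\mu=(1+\sqrt{1-C_0})/2$, so that $\mu(1-\mu)=x^2$. Redefine

$$
f_1=\frac{\sqrt\mu\,e_{\rm o}-\sqrt{1-\mu}\,e_{\rm m}^\dagger}{\sqrt{2\mu-1}},\qquad
f_2=\frac{\sqrt\mu\,e_{\rm m}-\sqrt{1-\mu}\,e_{\rm o}^\dagger}{\sqrt{2\mu-1}} .
$$

In the basis $(f_1,f_2^\dagger)$, we have $K_{\rm o}-K_{\rm m}=(2\mu-1)I$. Equation (D1) is again invariant under separate phase rotations of $f_1$ and $f_2$. Now let

$$
\psi_q=\sqrt{q_0}\,\exp\big[f_2^\dagger(-\sqrt{q_1}f_1^\dagger+\sqrt{q_2}R^\dagger)\big]|0\rangle .
$$

Set $N_*=(n+1)(1-\mu)/(2\mu-1)$ and $P=(1,N_*,n)/(1+N_*+n)$. Then $\psi_P$ is annihilated by $e_{\rm o}$, by $e_{\rm m}-\sqrt{n/(n+1)}\,R^\dagger$ and by $R-\sqrt{n/(n+1)}\,e_{\rm m}^\dagger$. It therefore purifies $\omega$. Use Eq. (D4) with $R^\dagger R$ in place of $f_2^\dagger f_2$.

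In the state $\psi_q$,

$$
\langle f_1^\dagger f_1\rangle=\frac{q_1}{q_0},\qquad \langle f_2f_2^\dagger\rangle=\frac1{q_0},\qquad |\langle f_1f_2\rangle|^2=\frac{q_1}{q_0^2}.
$$

Equation (D1) thus reduces to $\mu q_0+\mu q_1/(1-\mu)\le1$. Here $\epsilon(1+\epsilon)=x^2/n$. The probability vector

$$
q=\frac{\big((2\mu-1)\epsilon,\ (1-\mu)^2(\mu+\epsilon),\ \mu(1-\mu)(2\mu-1)\big)}{\mu^2(1-\mu+\epsilon)}
$$

meets the condition with equality. Using $(\mu+\epsilon)(1-\mu+\epsilon)=(n+1)\epsilon(1+\epsilon)$, Lemma 2 gives

$$
Q_{\rm sq}\le\ln(1+\epsilon)+N_*\ln\Big(1+\frac\epsilon{1-\mu}\Big)-(1+n+N_*)\ln\Big(1+\frac\epsilon\mu\Big).\tag{D7}
$$

Integration by parts now gives $U=\ln(1+\epsilon)-\int_1^{1+\epsilon}[(1-s)/\ell]\,d\ell$, where

$$
\frac{1-s}\ell=\frac{1+n+N_*}{\ell-1+\mu}-\frac{N_*}{\ell-\mu}.
$$

This reproduces Eq. (D7) and completes the proof of Theorem 2.

## Appendix E: Entries of Table I

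The first and third rows are $-\log(1-\eta')$, with $\eta'=0.283$ and $\eta'=0.6$. The latter is Eq. (4) for the optical-to-microwave direction. Thermal noise adds a random displacement and cannot raise these values.

The second row uses the fact that distillable entanglement is at most half the mutual information [22]. At $n=0.2$, the covariance matrix of Ref. [1] has marginal occupations $0.516$ and $0.449$, and normal-mode occupations $0.0916$ and $0.0244$. At $n=0$ these are $0.469$, $0.444$, $0.0459$ and $0.0212$.

For the fourth row, rotating Eq. (B2) shows that finite seeding adds $3.19\,e^{-2r}$ to $N_1$ and $3.67\,e^{-2r}$ to $N_2$. We insert these in the first lower bound of Eq. (13), with $e^{-2r}=10^{-1.5}$ and $\lambda=2.791$. The last row is Eqs. (10) and (13).

## Appendix F: General passive networks

Seed every port as in Sec. III. Then $\mathbf e\simeq D^{-1}(\mathbf z_{\rm out}-S\mathbf z_R^\dagger)$, where $\mathbf z_R^\dagger$ is the column of creation operators of the retained modes. The first station's part of this vector has commutator matrix $K$, and the second station's part has $I-K$.

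Rotate the vacuum baths so that $K$ is diagonal, and put $\lambda_j=\max\{1,k_j,1-k_j\}$. Each $\lambda_j>1$ gives an independent pair of the form in Eq. (7). Its amplifier channel achieves the rate $\log\lambda_j$.

For the converse, let $\sigma$ be the product of thermal states with occupations $\lambda_j-1$. Then $W=\mathrm{diag}(2\lambda_j-1)\ge\pm(2K-I)$, so $\sigma$ is free. Moreover, $|0\rangle\langle0|\le(\prod_j\lambda_j)\,\sigma$. Equation (D2) gives $\mathcal F\le(\prod_j\lambda_j)^M/d$, which proves Theorem 3.
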